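\documentclass[12pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[numbers,sort&compress]{natbib}
\usepackage{hyperref}

\newcommand{\vA}{\vec{A}}
\newcommand{\vB}{\vec{B}}
\newcommand{\vY}{\vec{Y}}
\newcommand{\vZ}{\vec{Z}}
\newcommand{\vF}{\vec{F}}
\newcommand{\vI}{\vec{I}}
\newcommand{\vn}{\vec{n}}
\newcommand{\vt}{\vec{t}}
\newcommand{\ve}{\vec{e}}
\newcommand{\av}[1]{\left\langle #1 \right\rangle}

\title{\bf Limits on Scalings from Cosmic Strings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive the spectral index $p$ of the string power spectrum and the spectral index $q$ of the radiated axions for thin cosmic strings, without assuming small or Gaussian fluctuations. For independent and isotropic left- and right-movers that do not retrace themselves, both indices are fixed exactly by the scaling exponents of the movers. Our main result is that $p\le 5/2$, so the logarithmic growth of $p$ seen on the lattice cannot persist in this limit, together with the optimal relation between the two indices. In the observed range $p\ge2$ the relation is $4(p-1)/(p+2)\le q\le 2/(p-1)$, and its lower end is the exact value in the absence of intermittency. It replaces the small-amplitude relation $q=p-1$. Any $p>2$ implies IR-dominated axion emission, and $p=5/2$ forces $q=4/3$.
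\end{abstract}

\newpage
\tableofcontents
\newpage

\section{Introduction}
\label{sec:intro}

If the Peccei-Quinn symmetry is broken after inflation, the axion dark matter abundance depends on the spectrum radiated by a network of global strings. Between the Hubble parameter $H$ and the inverse core size $m_r$, this spectrum is expected to fall as $\omega^{-q}$. For $q>1$ the energy goes into many soft axions, and for $q<1$ into a few hard ones. Lattice simulations stop at $\log(m_r/H)\lesssim 10$, whereas the physical value is about 70. Some of them find that $q$ grows with $\log(m_r/H)$~\cite{Gorghetto,KimParkSon}, some find $q\simeq1$~\cite{Buschmann,Benabou}, and several extrapolations fit the data~\cite{Saikawa}. The separation of radiation from the self-field of the string is a further uncertainty~\cite{Battye26}.

Kim and Son~\cite{KimSon} approached the problem through the strings themselves. They measured the power spectrum $\mathcal{T}\propto k^{-p}$ of the tangent vector and found that $p$ also grows logarithmically. For almost straight strings with Gaussian fluctuations they derived $q=p-1$ at leading order in the amplitude. They noted that this calculation is sensitive to long wavelengths, where the amplitude is not small, and wrote
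\begin{equation}\label{eq:KS}
 q=p-1-\Delta
\end{equation}
with an undetermined non-perturbative correction $\Delta$. Both $\Delta$ and the fate of the logarithmic growth were left open.

Results beyond small amplitudes come mostly from the study of gravitational radiation. Cusps, kinks and kink collisions give $q=4/3$, $5/3$ and $2$~\cite{VV85,GV,DV}, and degenerate cusps have been analyzed recently~\cite{Auclair}. Siemens and Olum showed that the small-amplitude expansion fails for modes of very different wavelengths~\cite{SiemensOlum}. The work closest to ours is that of Polchinski and Rocha~\cite{PR}. For a string with a single roughness exponent $\chi$, they estimated the angle-integrated spectrum of one mover by replacing a fluctuating phase with its mean, and found the exponent $2\chi/(1+2\chi)$. We recover this exponent as a special case. These works do not relate $q$ to the index measured in~\cite{KimSon}, which refers to arc length at a fixed time and will turn out to differ from the index of the movers.

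In this work we compute both indices at arbitrary amplitude. In terms of the scaling exponents $\zeta(r)$ of the movers, defined in Eq.~\ref{eq:zeta}, we show that
\begin{equation}\label{eq:intro}
 p-1=\zeta\big(\min(2,\,4-p)\big)~,\qquad q=2\,\zeta(2-q)~.
\end{equation}
These equations cover smooth, kinky, fractal and intermittent strings alike. They imply $p\le5/2$ and $q\le2$, and they give the best possible bounds on $q$ at given $p$. The results concern asymptotic indices in the thin string limit, under the assumptions stated below. They do not constrain a slope fitted over a finite interval at finite $m_r/H$, and we present no new simulation.

Section~\ref{sec:ensemble} specifies the string ensemble. Section~\ref{sec:stringPS} derives $p$ and its upper limit. Section~\ref{sec:axions} derives $q$, relates it to $p$, and compares the outcome with lattice data. Appendix~\ref{app:pointwise} proves a bound on the axion spectrum, and Appendix~\ref{app:examples} constructs ensembles showing that our relation cannot be tightened.

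\section{Cosmic string ensemble}
\label{sec:ensemble}

\subsection{Assumptions and setup}

A Nambu-Goto string in flat space is a sum of two movers,
\begin{equation}
 \vec{X}(\tau,\sigma)=\frac12\left[\vec{a}(\tau-\sigma)+\vec{b}(\tau+\sigma)\right]~,
\end{equation}
where $\vA(u)=d\vec a/du$ and $\vB(v)=d\vec b/dv$ are unit vectors. The local Lorentz factor is $2/|\vB-\vA|$, and a cusp is a point with $\vA=\vB$. We make three assumptions.
\begin{enumerate}
\item[(i)] For $H\ll k\ll m_r$ the string is thin, moves freely in flat space, and radiates through the Kalb-Ramond (KR) coupling~\cite{KR,VV87,BS}. The same is assumed in~\cite{KimSon}.
\item[(ii)] $\vA$ and $\vB$ are independent random functions with the same distribution. The distribution is invariant under shifts of the argument and under spatial rotations and reflections, and it is not concentrated on constant functions. Continuity is not required.
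\item[(iii)] A mover does not retrace itself too often. As $u$ runs over a unit interval, $\vec a(u)$ spends a parameter length of at most $N\rho$ in any ball of any radius $\rho$, where the random number $N$ has finite moments of all orders.
\end{enumerate}
Assumption (iii) holds, for example, if the interval can be cut into $N/4$ pieces on each of which $\vA$ stays within $60^\circ$ of a fixed direction. It is used only in Appendix~\ref{app:pointwise}, and not for the string spectrum.

We study a patch whose length, of order $H^{-1}$, is set to one. It is selected by a smooth window $0\le w\le1$ that vanishes outside $[0,1]$ and equals one on a subinterval. The indices will depend on neither the length nor the window. Brackets denote ensemble averages, and $\lesssim$ denotes an inequality up to a constant independent of the scale under consideration.

A spectrum need not be a pure power, so we define
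\begin{equation}\label{eq:index}
 \text{index of } P=\sup\Big\{z:\int_1^\infty dk\,k^{z-1}P(k)<\infty\Big\}~.
\end{equation}
A spectrum proportional to $k^{-z}$, up to logarithms, has index $z$. Moments of a spectrum can be evaluated in position space. For a real, square-integrable $\vF$ and $0<\beta<2$, Parseval's theorem gives
\begin{equation}\label{eq:E}
 \int_0^\infty dk\,k^\beta\left|\int ds\,\vF(s)e^{-iks}\right|^2
 \;\propto\; E_\beta[\vF]\equiv\iint ds\,ds'\,\frac{|\vF(s)-\vF(s')|^2}{|s-s'|^{1+\beta}}~.
\end{equation}
The integrand on the right is non-negative, so keeping only pairs of points in a common short cell gives a lower bound.

\subsection{Scaling exponents of movers}

Let $\vA_h$ be the mean of $\vA$ over a cell of length $h$. The angular spread $\theta_h$ in the cell is defined by
\begin{equation}\label{eq:theta}
 \theta_h^2=\int_0^h\frac{du}{h}\,|\vA(u)-\vA_h|^2=1-|\vA_h|^2
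 =\frac{1}{2h^2}\int_0^h\!\!\int_0^h du\,du'\,|\vA(u)-\vA(u')|^2~.
\end{equation}
As is customary in turbulence~\cite{Frisch}, we describe its moments by exponents,
\begin{equation}\label{eq:zeta}
 \zeta(r)=\liminf_{h\to0}\frac{\log\av{\theta_h^r}}{\log h}\qquad(r>0)~.
\end{equation}
Thus $\av{\theta_h^r}\lesssim h^z$ holds for $z<\zeta(r)$ and fails for $z>\zeta(r)$. No scaling hypothesis is involved. The function $\zeta$ is non-negative and non-decreasing because $\theta_h\le1$, and concave by H\"older's inequality. It follows that $\zeta(r)/r$ is non-increasing.

The means of $\vA$ over the two halves of a cell differ by at most $2\theta_h$. Choose $u_0$ with $\langle|\vA(u_0)-\vA(0)|\rangle>0$ and join $0$ to $u_0$ by about $2u_0/h$ half-cells. The triangle inequality gives $\av{\theta_h}\gtrsim h$ as $h\to0$, and therefore
\begin{equation}\label{eq:zeta1}
 \zeta(r)\le r\quad\text{for}\quad r\ge1~.
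\end{equation}
In particular $\zeta$ is finite and continuous. We set $\zeta(0)=\zeta(0^+)$.

We call an ensemble \emph{non-intermittent} if $\zeta(4)=2\zeta(2)$. This holds whenever $\av{\theta_h^4}/\av{\theta_h^2}^2$ stays bounded, a much weaker requirement than Gaussianity. The concave function $\zeta(r)-r\zeta(4)/4$ is then non-negative on $(0,4]$ and vanishes at $r=2$, so it vanishes identically. A non-intermittent ensemble therefore has
\begin{equation}\label{eq:mono}
 \zeta(r)=\chi r\quad\text{for}\quad r\le4~,\qquad 0\le\chi\le1~.
\end{equation}

\section{String power spectrum}
\label{sec:stringPS}

\subsection{Parametrization by arc length}

Take a snapshot at $\tau=0$. In this section we write $\vA(\sigma)$ for $\vA(-\sigma)$, which changes none of the statistics we use. The unit tangent and the arc length are
\begin{equation}
 \vt=\frac{\vY}{|\vY|}~,\qquad ds=\frac12|\vY|\,d\sigma~,\qquad \vY=\vB-\vA~.
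\end{equation}
The spectrum of~\cite{KimSon}, restricted to the patch and up to normalization, is
\begin{equation}
 \mathcal{T}(k)=\av{\left|\int ds\,\vF(s)\,e^{-iks}\right|^2}~,\qquad \vF=w(\sigma)\,\vt~.
\end{equation}
Its index is $p$. By Eq.~\ref{eq:E}, $p-1$ is the value of $\beta$ at which $\av{E_\beta}$ starts to diverge.

Assumption (ii) allows us to fix the shapes of the two movers and average first over a random rotation of one of them. At any given $\sigma$, the quantity $y=|\vY|$ then has the distribution
\begin{equation}\label{eq:y}
 \tfrac12\,y\,dy~,\qquad 0\le y\le2~,
\end{equation}
whatever the shapes are. Small $y$ means that the string is close to a cusp, where the tangent turns quickly. Such regions control the moments with $\beta>1$, so we treat $\beta<1$ and $\beta>1$ separately.

\subsection{Power-law scaling at arbitrary amplitude}

\subsubsection{Moments with $0<\beta<1$}

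Let a prime denote evaluation at $\sigma'$. Put $x=|\sigma-\sigma'|$ and $c(x)=\langle\vA\cdot\vA'\rangle$. Using $|\vY|\le2$ and $|\vY||\vY'||\vt-\vt'|^2=|\vY-\vY'|^2-(|\vY|-|\vY'|)^2$, we have
\begin{equation}\label{eq:sandwich}
 \tfrac14|\vY\times\vY'|^2\le|\vY||\vY'|\,|\vt-\vt'|^2\le2|\vA-\vA'|^2+2|\vB-\vB'|^2~.
\end{equation}
The right side does not depend on the relative rotation. The distance $|s-s'|$ is $x/2$ times the mean of $|\vY|$ between the two points. By Jensen's inequality and Eq.~\ref{eq:y}, the rotation average of $|s-s'|^{-1-\beta}$ is $\lesssim x^{-1-\beta}\int_0^2dy\,y^{-\beta}$, which is finite for $\beta<1$. Since $|\vF-\vF'|^2\le2|\vt-\vt'|^2+2|w-w'|^2$,
\begin{equation}
 \av{E_\beta}\lesssim\int_0^\infty dx\,\frac{1-c(x)+\min(1,x^2)}{x^{1+\beta}}~.
\end{equation}

For the converse, split $\vY\times\vY'$ into its even and odd parts under $\vB\to-\vB$, which are uncorrelated. Keeping the odd part and using $\langle A_iA'_j\rangle=\langle B_iB'_j\rangle=c\,\delta_{ij}/3$ gives
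\begin{equation}
 \av{|\vY\times\vY'|^2}\ge\av{|\vB\times\vA'+\vA\times\vB'|^2}=\tfrac43\,(1-c^2)~.
\end{equation}
We also have $|s-s'|\le x$, and $c\to1$ as $x\to0$. Hence $\av{E_\beta}$ is finite exactly when $\int_0^1dx\,x^{-1-\beta}(1-c)$ is. Finally, $\av{\theta_h^2}=2h^{-2}\int_0^hdx\,(h-x)(1-c)$ by Eq.~\ref{eq:theta}. We conclude that $\av{E_\beta}$ is finite if $\beta<\zeta(2)$ and infinite if $\beta>\zeta(2)$.

\subsubsection{Moments with $1<\beta<2$}

We begin with a lower bound. The fractional Morrey inequality~\cite[Theorem 8.2]{DNPV}, after rescaling, states that if the values of $\vF$ on an interval of length $\ell$ have diameter $m$, then this interval contributes $\gtrsim m^2\ell^{1-\beta}$ to $E_\beta$.\footnote{For discontinuous movers, diameters ignore sets of measure zero and values are taken at Lebesgue points.}

Consider a cell of length $h$ in $\sigma$ on which $w=1$. Let $\Theta_h$ be the larger of the diameters of $\vA$ and $\vB$ on the cell, so that $\Theta_h\ge\theta_h$. Suppose it is that of $\vA$, the other case being symmetric. Choose two points in the cell with $d\equiv|\vA_2-\vA_1|\ge\Theta_h/2$, and let $\ve=(\vA_2-\vA_1)/d$. Then $\ve\cdot\vA_1=-d/2$ and $\ve\cdot\vA_2=d/2$. The midpoint $\vec m$ of the shortest arc from $\vA_1$ to $\vA_2$ obeys $\ve\cdot\vec m=0$ and $|\vec m-\vA_1|\le d$.

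Now rotate $\vB$ at random. With probability $d^2/64$ we have $|\vB_1-\vec m|\le d/4$, and hence $|\ve\cdot\vB_1|\le d/4$. Given $\vB_1$, the vector $\vB_2$ is uniform on a circle centered at $(\vB_1\cdot\vB_2)\vB_1$. Thus $\ve\cdot\vB_2\le d/4$ with conditional probability at least $1/2$. When both events occur,
\begin{equation}
 \ve\cdot\vY_1\ge\frac d4~,\qquad \ve\cdot\vY_2\le-\frac d4~,\qquad
 |\vY|\le2\Theta_h+\frac{5d}{4}\le6d\quad\text{throughout the cell}~.
\end{equation}
The tangent then changes by at least $1/12$ within an arc length of at most $3dh$. The rotation average of the contribution of the cell is therefore $\gtrsim d^2(dh)^{1-\beta}$. Summing over the $\gtrsim1/h$ disjoint cells,
\begin{equation}\label{eq:lowerstring}
 \av{E_\beta}\gtrsim h^{-\beta}\av{\theta_h^{3-\beta}}\qquad\text{for all small } h~.
\end{equation}
So $\av{E_\beta}$ is infinite if $\beta>\zeta(3-\beta)$.

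For the upper bound, put $r=3-\beta\in(1,2)$ and suppose that $\beta<\zeta(r)$. Bisect a cell repeatedly. At each step the mean of a mover changes by at most the spread of the parent cell. Bounding the largest $\theta^r$ at level $j$ by the sum over the $2^j$ cells, as in Kolmogorov's continuity argument, gives
\begin{equation}\label{eq:chain}
 \av{\Theta_h^r}^{1/r}\lesssim\sum_{j\ge0}\left[2^j(2^{-j}h)^\beta\right]^{1/r}\lesssim h^{\beta/r}\qquad(h\le1)~.
\end{equation}
Take a point of the patch with $|\vY|=y$, a small arc length $\delta$, and the adjacent cell of length $h=4\delta/y$ on either side. If $\Theta_h\le y/4$, then $|\vY|\ge y/2$ on this cell. The cell then covers an arc length of at least $\delta$, and $\vt$ changes on it by at most $4\Theta_h/y$. Otherwise we use $|\vF|\le1$. In both cases
\begin{equation}
 |\vF(s\pm\delta)-\vF(s)|^2\lesssim\min(1,\Theta_h/y)^2+h^2\le(\Theta_h/y)^r+h^2~.
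\end{equation}
We average with Eq.~\ref{eq:y} and $ds=y\,d\sigma/2$. The region $y<4\delta$ contributes $O(\delta^3)$, so
\begin{equation}
 \av{\int ds\,|\vF(s+\delta)-\vF(s)|^2}\lesssim\delta^3+\int_{4\delta}^2dy\,y^2\left[\frac{(\delta/y)^\beta}{y^{3-\beta}}+\frac{\delta^2}{y^2}\right]\lesssim\delta^\beta\log\frac1\delta~.
\end{equation}
All moments of order below $\beta$ are therefore finite.

\subsection{Upper limit on the spectral index}

In both ranges of $\beta$, convergence is decided by the sign of $\beta-\zeta(\min(2,3-\beta))$. This function is continuous and strictly increasing. It is non-positive at $\beta=0$, and non-negative at $\beta=3/2$ by Eq.~\ref{eq:zeta1}. Its unique zero is $p-1$, so
\begin{equation}\label{eq:p}
 \boxed{\;p-1=\zeta\big(\min(2,\,4-p)\big)~,\qquad 1\le p\le\frac52~.\;}
\end{equation}
Even perfectly smooth movers give only $p=5/2$. For them, a near-cusp with $|\vY|\sim d$ occurs with probability of order $d$ per patch and turns the tangent within an arc length $d^2$. At wavenumber $k$ it looks like a kink if $d\lesssim k^{-1/2}$, which gives $\mathcal T\sim k^{-1/2}\times k^{-2}$.\footnote{A similar mechanism produces the power-law tail of the curvature of particle paths in turbulence~\cite{Xu}.} These features have size $1/k$, larger than the core for $k\ll m_r$.

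The derivation of Eq.~\ref{eq:p} never used the equation of motion. The velocity and tangent of any thin, subluminal string define $\vA$ and $\vB$ at a given time. Expansion and backreaction can therefore evade the limit $p\le5/2$ only by invalidating assumption (ii).

\section{From strings to axions}
\label{sec:axions}

\subsection{Axion spectrum at arbitrary amplitude}

For emission along $\vn$, the physical polarization of the KR field is a canonical scalar with world-sheet source $2\pi f_a\,\vn\cdot(\partial_\tau\vec X\times\partial_\sigma\vec X)=\pi f_a\,\vn\cdot(\vA\times\vB)$, where $f_a$ is the axion decay constant. A scalar source with Fourier transform $j$ radiates $dE/d\omega\,d\Omega=\omega^2|j|^2/(16\pi^3)$. With $d\tau\,d\sigma=du\,dv/2$ this gives
\begin{equation}\label{eq:dE}
 \frac{dE}{d\omega\,d\Omega}=\frac{f_a^2\omega^2}{64\pi}\left|\vn\cdot(\vI_A\times\vI_B)\right|^2~,\qquad
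 \vI_A=\int du\,w(u)\,\vA_\perp(u)\,e^{i\kappa\varphi(u)}~,
\end{equation}
and similarly for $\vI_B$. Here $\kappa=\omega/2$, $\varphi=u-\vn\cdot\vec a(u)$, and $\vA_\perp$ is the part of $\vA$ transverse to $\vn$. The transverse amplitude is linear in the source, so a partition of unity splits it exactly into patch amplitudes of this form.

By assumption (ii), $\langle I_A^iI_A^{j*}\rangle=\frac12(\delta^{ij}-n^in^j)S(\kappa)$, where $S=\langle|\vI_A|^2\rangle$ does not depend on $\vn$. The average factorizes, as it does for the kinky loops of~\cite{Bohe}, and the axion spectrum is
\begin{equation}\label{eq:Gamma}
 \Gamma_a(\omega)\equiv\av{\frac{dE}{d\omega}}=\frac{f_a^2}{32}\,\omega^2\,S(\omega/2)^2~.
\end{equation}
Its index is $q$. Let $\nu_*\in[0,1]$ be the solution of $\nu=\zeta(2-2\nu)$. It exists and is unique because $\zeta$ is continuous and non-decreasing, with $\zeta(0)\le1$. We will show that $q=2\nu_*$.

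We first bound the emission from below. Since $d\varphi=(1-\vn\cdot\vA)\,du$, the amplitude $\vI_A$ is the Fourier transform with respect to $\varphi$ of $w\vZ$, where
\begin{equation}
 \vZ=\frac{\vA_\perp}{1-\vn\cdot\vA}
\end{equation}
is the stereographic projection of $\vA$ from $\vn$. Expanding the squares gives
\begin{equation}
 |\vZ|^2d\varphi=(1+\vn\cdot\vA)\,du~,\qquad
 |\vZ-\vZ'|^2\,d\varphi\,d\varphi'=|\vA-\vA'|^2\,du\,du'~.
\end{equation}
The first identity shows that Eq.~\ref{eq:E} applies. Within a cell, $|\varphi-\varphi'|\le h(1-\vn\cdot\vA_h)$. By the second identity and Eq.~\ref{eq:theta}, a cell on which $w=1$ contributes at least
\begin{equation}
 \frac{2h^2\theta_h^2}{\big[h\,(1-\vn\cdot\vA_h)\big]^{1+\nu}}
\end{equation}
to $E_\nu[w\vZ]$. Because $1-|\vA_h|\le\theta_h^2$, we have $1-\vn\cdot\vA_h\le2\theta_h^2$ for at least a fraction $\theta_h^2/2$ of all directions. Averaging over $\vn$ and summing over cells,
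\begin{equation}\label{eq:lowerS}
 \int_0^\infty d\kappa\,\kappa^\nu S(\kappa)\gtrsim h^{-\nu}\av{\theta_h^{2-2\nu}}\qquad\text{for all small } h~,
\end{equation}
where cells with $\theta_h=0$ are omitted. The right side is unbounded if $\nu_*<\nu<1$. It is also unbounded if $1<\nu<2$, since it then exceeds $h^{-\nu}\av{\theta_h}$. The moment thus diverges for every $\nu>\nu_*$. On the other hand,
\begin{equation}
 \left(\int_1^\infty d\kappa\,\kappa^\nu S\right)^2\le\int_1^\infty d\kappa\,\kappa^{z+1}S^2\int_1^\infty d\kappa\,\kappa^{2\nu-z-1}
\end{equation}
is finite whenever $2\nu<z<q$. Therefore $q\le2\nu_*$.

For the opposite inequality, moments of $S$ are not enough, because narrow peaks would be enhanced in $S^2$. In Appendix~\ref{app:pointwise} we prove from assumption (iii) that, for $0\le\nu<1$ and any $\eta>0$,
\begin{equation}\label{eq:pointwise}
 \av{\theta_h^{2-2\nu}}\lesssim h^\nu\quad\Longrightarrow\quad S(\kappa)\lesssim\kappa^{-1-\nu+\eta}\quad\text{at every large }\kappa~.
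\end{equation}
The premise holds for $\nu=0$ and for all $\nu<\nu_*$. Eq.~\ref{eq:Gamma} then gives $q\ge2\nu_*$, and we obtain
\begin{equation}\label{eq:q}
 \boxed{\;q=2\,\zeta(2-q)~,\qquad 0\le q\le2~.\;}
\end{equation}
Table~\ref{tab:examples} lists the solutions of Eqs.~\ref{eq:p} and~\ref{eq:q} in simple cases. They include the known values $q=4/3$ for cusps and $q=2$ for kink collisions, as well as $p=2$ for kinky strings~\cite{CK}.

\begin{table}[tbh]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|c|c|c}
\hline
Movers & $\zeta(r)$ & $p$ & $q$\\
\hline\hline
Smooth & $r$ & $5/2$ & $4/3$\\
Smooth with kinks & $\min(r,1)$ & $2$ & $4/3$\\
Piecewise straight & $1$ & $2$ & $2$\\
Non-intermittent, $\chi\le1/2$ & $\chi r$ & $1+2\chi$ & $4\chi/(1+2\chi)$\\
Non-intermittent, $\chi\ge1/2$ & $\chi r$ & $1+3\chi/(1+\chi)$ & $4\chi/(1+2\chi)$\\
\hline
\end{tabular}
\caption{\small Spectral indices of strings and axions for several types of small-scale structure.}
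\label{tab:examples}
\end{table}

\subsection{Linking the two spectral indices}

Eqs.~\ref{eq:p} and~\ref{eq:q} sample one concave function at two points, so $\zeta$ can be eliminated. If $p=1$, then $\zeta$ vanishes and $q=0$. Otherwise put $r_p=\min(2,4-p)$, $\chi=(p-1)/r_p=\zeta(r_p)/r_p$, and $Q=4\chi/(1+2\chi)$. We have $2-Q\le r_p$. This is immediate for $p\le2$, and for $p>2$ it follows from $\chi>1/2$, which gives $Q>1$. Since $\zeta(r)/r$ is non-increasing,
\begin{equation}
 2\,\zeta(2-Q)\ge2\chi\,(2-Q)=Q~.
\end{equation}
The function $z-2\zeta(2-z)$ increases and vanishes at $z=q$. Hence $q\ge Q$, with equality when Eq.~\ref{eq:mono} holds.

For $p\le2$, monotonicity gives the upper bound $q\le2\zeta(2)=2(p-1)$. For $p>2$ we have $2-q<1<4-p$, and concavity together with Eq.~\ref{eq:zeta1} gives
\begin{equation}
 1\ge\zeta(1)\ge\frac{(3-p)\,q/2+(q-1)(p-1)}{2-p+q}~,
\end{equation}
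which simplifies to $q(p-1)\le2$. Altogether,
\begin{equation}\label{eq:main}
\boxed{\;
\begin{aligned}
 \frac{2(p-1)}{p}&\le q\le2(p-1) &&\text{for}\quad 1\le p\le2~,\\[4pt]
 \frac{4(p-1)}{p+2}&\le q\le\frac{2}{p-1} &&\text{for}\quad 2\le p\le\frac52~.
\end{aligned}\;}
\end{equation}
Both ends are attained at every $p$ (see Appendix~\ref{app:examples}), so a measurement of $p$ alone cannot give tighter bounds. Non-intermittent strings lie exactly at the lower end. For them the correction in Eq.~\ref{eq:KS} is
\begin{equation}\label{eq:Delta}
 \Delta=\frac{(p-1)(p-2)}{p}\quad(p\le2)~,\qquad
 \Delta=\frac{(p-1)(p-2)}{p+2}\quad(p\ge2)~.
\end{equation}

\subsection{Almost straight strings}

One might expect $q=p-1$ to survive for strings that stay away from cusps. To test this, restrict the average in $\Gamma_a$ to strings whose Lorentz factor never exceeds a fixed $\gamma$ on the patch, and call the resulting index $q_\gamma$. The curves $\vA$ and $\vB$ are then at least $2/\gamma$ apart, so every $\vn$ is at least $1/\gamma$ away from one of them. By independence, the restricted spectrum is $\lesssim\omega^2S\,S_{\rm far}$, where $S_{\rm far}$ is the part of $S$ coming from such distant directions. Appendix~\ref{app:pointwise} shows that $S_{\rm far}\lesssim\kappa^{-1-\zeta(2)+\eta}$.

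Put $p_0=1+\zeta(2)$. From $\nu_*=\zeta(2-2\nu_*)\ge(1-\nu_*)\zeta(2)$ we get $\nu_*\ge1-1/p_0$, and thus
\begin{equation}\label{eq:straight}
 q_\gamma\ge\zeta(2)+\nu_*\ge p_0-\frac{1}{p_0}~.
\end{equation}
For smooth movers with kinks the middle expression is the known kink index $5/3$. The last expression agrees with the damping rate estimated in~\cite{PR}. We have not proved equality in Eq.~\ref{eq:straight}.

Almost straight strings, whose movers lie in nearly antipodal caps of radius $\epsilon$, belong to this class. When the index of their mode spectrum is between 1 and 3 it equals $p_0$, and it is this index that is identified with $p$ in~\cite{KimSon}. Since $p_0-1/p_0>p_0-1$, the relation $q=p-1$ fails at high frequency for any fixed $\epsilon$. The reason is the one found in~\cite{SiemensOlum}. The leading-order spectrum is dominated by collisions with the longest mode $k_{\rm IR}$, which radiate at an angle of order $(k_{\rm IR}/\omega)^{1/2}$ to the string. For $\omega\gtrsim k_{\rm IR}/\epsilon^2$ this direction lies inside the cap, and $\vZ$ cannot be expanded in $\epsilon$.

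\subsection{Summary}

Eq.~\ref{eq:main} turns the string spectrum into a test of the axion spectrum that needs no subtraction of the self-field. An asymptotic index $p>2$ implies $q>1$. A conformal spectrum, $q=1$, requires $3/2\le p\le2$. At $p=5/2$ the two bounds meet at $q=4/3$.

The six linear-log fits in Table~1 of~\cite{KimSon} give $p$ between $2.42$ and $2.53$ at the end of their interval, $\log(m_r/H)=7.8$. They cross $5/2$ between $\log(m_r/H)=7.6$ and $8.2$, and would give $p\simeq11$ to $19$ at $\log(m_r/H)=70$. The fat-string pre-evolution fit of~\cite{KimParkSon}, $q\simeq-0.349+0.174\log(m_r/H)$, would similarly give $q\simeq12$. Neither extrapolation is possible under our assumptions. If $p$ settles at or above the smallest value already reached, then
\begin{equation}
 p\ge2.42\quad\Longrightarrow\quad 1.28\le q\le1.41~.
\end{equation}

The pair measured so far, $p\simeq2.5$ and $q\simeq1.0$, does not satisfy Eq.~\ref{eq:main}. Either these slopes are not yet the asymptotic indices, or one of our assumptions fails for the simulated networks. The first would be unsurprising, since $p$ is fitted over at most a decade in $k$. Backreaction, which we neglect, is also suppressed only by $1/\log(m_r/H)$.

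Assumption (ii) is a hypothesis about the network, and we have not derived it from the dynamics. It can be relaxed, because $\mathcal T$ and $\Gamma_a$ are averages of non-negative quantities. Multiplying the joint distribution of $\vA$ and $\vB$ by any weight between two positive constants changes neither index. This allows correlated movers, anisotropy, and a mean square velocity different from $1/2$. The limits $p\le5/2$ and $q\le2$ need only a positive lower bound on the weight. They can fail if the dynamics removes near-cusps entirely, as in Eq.~\ref{eq:straight}.

\section{Conclusion}

We have obtained the spectral indices of strings and axions at arbitrary amplitude, in terms of a single function $\zeta(r)$. For thin strings with independent, isotropic movers, near-cusps prevent the string spectrum from falling faster than $k^{-5/2}$. The logarithmic growth reported in~\cite{KimSon} has just reached this value and cannot describe the limit of such a network. The leading-order relation $q=p-1$ is replaced by the optimal bounds in Eq.~\ref{eq:main}, and by an exact formula for non-intermittent strings.

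Our statistical hypothesis can be tested on lattice snapshots that include string velocities. It predicts, through Eq.~\ref{eq:y}, that a fraction $1/\gamma^2$ of the invariant length has a Lorentz factor above $\gamma$. The same data would give $\zeta(r)$, and hence both indices. The corrections at finite $\log(m_r/H)$ remain open, as does the spectrum at $\omega\sim H$, which is needed to predict the axion abundance.

\appendix

\section{More on the axion spectrum}
\label{app:pointwise}

We prove Eq.~\ref{eq:pointwise} and the bound on $S_{\rm far}$. The tools, a dyadic decomposition and a Schur test, are standard in harmonic analysis. A dot denotes $d/du$, so that $\dot\varphi=|\vn-\vA|^2/2$. Isotropy allows us to replace $S$ by its average over $\vn$.

\subsection{Decomposition in the emission angle}

Insert into $\vI_A$ a smooth dyadic partition of unity in $|\vn-\vA(u)|$. One term is supported on $|\vn-\vA|\le2\kappa^{-1/2}$. Since $|\vA_\perp|\le|\vn-\vA|$, its squared amplitude integrated over $\vn$ is $O(\kappa^{-2})$. The remaining $O(\log\kappa)$ terms have cutoffs $\psi_\alpha$ supported on $\alpha/2\le|\vn-\vA|\le2\alpha$, where $\alpha=2^j\kappa^{-1/2}\le4$ and $j\ge1$. They read
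\begin{equation}
 \vI_\alpha=\int du\,w\,\vZ_\alpha(\vA)\,\dot\varphi\,e^{i\kappa\varphi}~,\qquad \vZ_\alpha=\psi_\alpha\vZ~.
\end{equation}
Fix $\alpha$, and for a function of $\vn$ define $\|f\|=\sup|f|+\alpha\sup|\nabla f|$. Derivatives of $\vZ_\alpha$ of order $m$ in $\vn$ and $\vA$ are $O(\alpha^{-1-m})$. For unit vectors with $|\vA-\vA'|=d$, this gives
\begin{equation}\label{eq:Z1}
 \|\vZ_\alpha(\vA)\|\lesssim\frac1\alpha~,\qquad
 \|\vZ_\alpha(\vA)\dot\varphi\|\lesssim\alpha~,\qquad
 \|\vZ_\alpha(\vA)-\vZ_\alpha(\vA')\|\lesssim\frac{\min(d,\alpha)}{\alpha^2}~.
\end{equation}
On the support of the last difference $|\vn-\vA|\le2\alpha+d$, so
\begin{equation}\label{eq:Z2}
 \big\|[\vZ_\alpha(\vA)-\vZ_\alpha(\vA')]\,\dot\varphi\big\|\lesssim\frac{\min(d,\alpha)(\alpha+d)^2}{\alpha^2}\lesssim d+\frac{d^2}{\alpha}~.
\end{equation}

\subsection{Contribution of a single cell}

Divide the line into cells $C_l=[lh,(l+1)h)$ with $h=1/(\kappa\alpha^2)$. Let $\theta_l$ be the spread on $C_l$ and $\tilde\theta_l$ the spread on $C_{l-1}\cup C_l$, so that $\theta_{l-1},\theta_l\le\sqrt2\,\tilde\theta_l$. Choose a value $\vA_l$ of $\vA$ in $C_l$ within $\theta_l$ of the cell mean. The mean of $|\vA-\vA_l|^2$ on $C_l$ is then at most $2\theta_l^2$, and $|\vA_l-\vA_{l-1}|\le4\tilde\theta_l$.

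Call a cell good if $\theta_l\le\alpha$, and bad otherwise. Set $\vec g_l=w(lh)\vZ_\alpha(\vA_l)$ on good cells and $\vec g_l=0$ on bad ones. Since $\dot\varphi\,e^{i\kappa\varphi}$ is a total derivative, we have exactly
\begin{equation}\label{eq:cells}
 \vI_\alpha=\sum_l\left\{\int_{C_l}du\,\big[w\vZ_\alpha(\vA)-\vec g_l\big]\dot\varphi\,e^{i\kappa\varphi(u)}
 +\frac{i}{\kappa}\,(\vec g_l-\vec g_{l-1})\,e^{i\kappa\varphi(lh)}\right\}~.
\end{equation}
The size of the $l$-th term satisfies
\begin{equation}\label{eq:M}
 M_l\equiv\int_{C_l}du\,\big\|[w\vZ_\alpha(\vA)-\vec g_l]\dot\varphi\big\|+\frac{\|\vec g_l-\vec g_{l-1}\|}{\kappa}
 \lesssim h\left[\min(\tilde\theta_l,\alpha)+h\alpha\right]~.
\end{equation}
To see this, note first that the variation of $w$ contributes $O(h^2\alpha)$ to either part. On a good cell, the rest of the integral is $\lesssim h(\theta_l+\theta_l^2/\alpha)\lesssim h\theta_l$ by Eq.~\ref{eq:Z2}. Between two good cells, the rest of the jump is $\lesssim h\min(\tilde\theta_l,\alpha)$ by Eq.~\ref{eq:Z1}. If either cell is bad, then $\tilde\theta_l\gtrsim\alpha$ and both parts are $\lesssim h\alpha$.

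\subsection{Interference between cells}

Every coefficient of a phase in Eq.~\ref{eq:cells} is supported, as a function of $\vn$, on at most two caps of radius $2\alpha$. For any $f$ with such support and any vector $\vec R$ of length $R$,
\begin{equation}\label{eq:kernel}
 \left|\int d\Omega\,f(\vn)\,e^{-i\kappa\vn\cdot\vec R}\right|\lesssim\|f\|\min\left(\alpha^2,\frac{1}{\kappa R}\right)=\|f\|\,\alpha^2\min\left(1,\frac hR\right)~.
\end{equation}
The first entry is the area of the support. For the second, integrate over the azimuth around $\vec R$. The result is $O(\|f\|)$, its derivative in the polar angle is $O(\|f\|/\alpha)$, and it is supported on polar angles of total measure $O(\alpha)$. Its total variation is thus $O(\|f\|)$, and one integration by parts in the cosine of the polar angle gives the bound.

Apply Eq.~\ref{eq:kernel} to each product in $|\vI_\alpha|^2$, and let $R_{ll'}=|\vec a(lh)-\vec a(l'h)|$. Moving the endpoints within their cells changes $R$ by at most $2h$, so
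\begin{equation}
 \int d\Omega\,|\vI_\alpha|^2\lesssim\alpha^2\sum_{l,l'}M_lM_{l'}\min\left(1,\frac{h}{R_{ll'}}\right)\lesssim\alpha^2N\log\kappa\,\sum_lM_l^2~.
\end{equation}
The last step uses $2M_lM_{l'}\le M_l^2+M_{l'}^2$ and assumption (iii), by which only $O(2^mN)$ cells have $R_{ll'}\le2^mh$ for a given $l$. Here $N$ is summed over the few unit intervals involved.

The event $N>\kappa^{\eta/2}$ is rarer than any power of $1/\kappa$, and $|\vI_\alpha|\le1$, so it is negligible. There are $O(1/h)$ cells and $\alpha^2h=1/\kappa$. Eq.~\ref{eq:M} therefore gives
\begin{equation}\label{eq:master}
 \av{\int d\Omega\,|\vI_\alpha|^2}\lesssim\kappa^{-1+\eta}\left[\av{\min(\theta_{2h},\alpha)^2}+h^2\alpha^2\right]~.
\end{equation}
Now $\min(\theta,\alpha)^2\le\alpha^{2\nu}\theta^{2-2\nu}$. Under the premise of Eq.~\ref{eq:pointwise}, the bracket is $\lesssim(\alpha^2h)^\nu+h/\kappa\lesssim\kappa^{-\nu}$, uniformly in $\alpha$. Adding the amplitudes for all $\alpha$ costs a factor of $\log^2\kappa$, which is absorbed into $\eta$. This proves Eq.~\ref{eq:pointwise}.

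For directions at least $1/\gamma$ away from the whole curve $\vA$, only the finitely many terms with $\alpha\ge1/(2\gamma)$ are present. They have $h$ of order $1/\kappa$. Since $\zeta(2)\le2$, Eq.~\ref{eq:master} gives $S_{\rm far}\lesssim\kappa^{-1-\zeta(2)+\eta}$ for any $\eta>0$.

\section{Cosmic strings saturating the bounds}
\label{app:examples}

Let $\vA=O\,(\cos g,\sin g,0)$, where $O$ is a uniformly distributed orthogonal matrix and $g(u)$ is an independent stationary random function with $|g|\le1$. Let $\vB$ be an independent copy. Assumptions (ii) and (iii) hold with $N=4$, and $\theta_h$ is comparable to the root mean square spread of $g$.

For the lower ends of Eq.~\ref{eq:main}, take $g=\tanh G$, where $G$ is a centered Gaussian process with covariance $\exp(-|u|^{2\chi})$ and $0<\chi\le1$. The slope of $\tanh$ is at most one and is bounded below on bounded intervals. Hence $\av{\theta_h^4}\lesssim h^{4\chi}$ and $\av{\theta_h^2}\gtrsim h^{2\chi}$, and Eq.~\ref{eq:mono} holds. By Table~\ref{tab:examples}, these ensembles cover all of $1<p\le5/2$.

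For the upper ends, take a self-similar Cantor set of dimension $0<D<1$ in $[0,1]$. We define $g$ on $[0,1]$, extend it to an even function of period two, and shift it at random. A cell meets the set with probability of order $h^{1-D}$, and so does its middle third.

First let $g$ be the Cantor staircase. The spread vanishes if the cell misses the set, is always $\lesssim h^D$, and is $\gtrsim h^D$ if the middle third meets the set. Thus
\begin{equation}
 \zeta(r)=1-D+Dr~,\qquad p=\frac{2+3D}{1+D}~,\qquad q=\frac{2+2D}{1+2D}=\frac{2}{p-1}~,
\end{equation}
which covers $2<p<5/2$.

Next let $g=(-1)^n$ on the gaps of generation $n$. A cell whose middle third meets the set contains gaps of both signs with lengths of order $h$, so its spread is of order one. Thus
\begin{equation}
 \zeta(r)=1-D~,\qquad p=2-D~,\qquad q=2-2D=2(p-1)~,
\end{equation}
which covers $1<p<2$. A randomly shifted square wave gives $p=q=2$. At $p=1$ and $p=5/2$ the two ends of Eq.~\ref{eq:main} coincide.

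\end{document}
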